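# Minimax Rates of Optimal Transport Map Estimation under Polynomial Growth and Heavy Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an optimal transport (OT) map $\nabla\varphi_0$ when the Hessian of $\varphi_0$ may grow like $|x|^b$, the source measure has $m$ moments, and $\varphi_0$ belongs to a class with entropy exponent $\gamma$. We determine the best dimension-free exponent of the squared $L^2$ risk for all $b\ge0$, $\gamma\ge0$ and $m>2b+2$. Under a scale-invariant entropy condition it equals
$$\min\Big\{\frac{\vartheta}{\gamma\vee2},\ 1-\frac{2b+2}{m}\Big\}.$$
Here $\vartheta=1-b/m$ for convex potentials, and $\vartheta=1-b/(m+b+2)$ under the strong convexity assumed by Ding, Li and Xue. This improves their exponent and extends their moment range to its limit. When $b>0$, the semi-dual plug-in estimator can be polynomially slower. We attain the optimal exponents by comparing pairs of potentials through a nonlinear version of the semi-dual.

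## 1 Introduction

Let $P$ and $Q$ be probability measures on $\mathbb R^d$. The Monge problem asks for a map $T$ with $T_\#P=Q$ that minimizes $\int|x-T(x)|^2\,dP$. If both measures have second moments and $P$ has a density, the solution is the gradient of a convex potential $\varphi_0$ (Brenier, 1991). We wish to estimate it from $n$ observations of $P$ and $N$ observations of $Q$.

Hütter and Rigollet (2021) found the minimax rates, up to logarithms, for smooth maps on bounded domains. Divol, Niles-Weed and Pooladian (2025) allowed general function classes and Hessians of polynomial growth. They assumed a Poincaré inequality, which forces exponential tails. Under moment conditions, Balakrishnan and Manole (2025) treated bi-Lipschitz maps, and Nietert and Goldfeld (2025) treated stochastic maps under a different loss.

The closest work is Ding, Li and Xue (2024), cited below as DLX. Their Theorem 3.5 concerns potentials whose Hessian is comparable to $(1+|x|)^b$, classes with entropy exponent $\gamma\ge2$, and sources with $m>2b+4$ moments. It states a high-probability bound for the plug-in estimator whose exponent is at most
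$$\min\Big\{\frac1\gamma,\ \frac12-\frac{b+2}m\Big\}\cdot\frac{m-2b-2}{m-b-2+b^2}.\tag{1.1}$$
They also propose a sieve estimator that avoids strong convexity. Li, Ding, Xue and Li (2025) develop oracle inequalities for that approach. DLX give no lower bound, and we show that (1.1) is not optimal in general.

### Main Contributions

1. **Faster rates on the full moment range.** Theorem 3.3 covers every $m>2b+2$ and $\gamma\ge0$, with constants free of $d$. Two of its three estimators, including the original plug-in estimator, need no strong convexity.

2. **Matching lower bounds.** Theorem 3.6 shows that our exponents are optimal, both with and without strong convexity. Thus strong convexity can change the minimax exponent when $b>0$. For sub-Weibull sources and $\gamma\ne2$ we also find the exact logarithmic factor.

3. **The limits of the plug-in estimator.** Proposition 3.8 shows that the plug-in and sieve estimators can miss the optimal rate by a power of $n$.

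4. **A sufficient entropy condition.** DLX bound only the $L^2$ entropy of the potentials. Proposition 3.9 shows that this alone cannot give a uniform dimension-free rate. We assume either the same bound for the conjugates as well, or a uniform-norm bound.

### Organization

Section 2 introduces the duality gap. Section 3 presents the estimators and results, and Section 4 concludes. The upper bounds are proved in Appendix A and the lower bounds in Appendix B.

### Notations

We write $|\cdot|$ for the Euclidean norm, $\langle x\rangle=1+|x|$, $B_r=\{|x|\le r\}$ and $\log_+=1\vee\log$. Covering numbers are denoted by $\mathcal N$. A function $\varphi\in C^2(\mathbb R^d)$ is *$(\beta,b)$-smooth* if $\|\nabla^2\varphi(x)\|_{\rm op}\le\beta\langle x\rangle^b$. It is *$(\alpha,b)$-convex* if $\nabla^2\varphi(x)\succeq\alpha\langle x\rangle^bI$. The measure $P$ is sub-Weibull with parameters $(\theta,K)$ if $P(|x|\ge t)\le2e^{-(t/K)^\theta}$ for all $t>0$.

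The empirical measures of i.i.d. samples $X_i\sim P$ and $Y_j\sim Q$ are $\mathbb P_n$ and $\mathbb Q_N$. In the upper bounds, the two samples may depend on each other. Expectations of suprema are outer expectations. Constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, do not depend on the sample sizes.

## 2 Preliminaries

Let $\mathcal F$ be the working class of potentials. Its members need not be convex.

**Assumption 2.1 (Potentials).** Every $\varphi\in\mathcal F\cup\{\varphi_0\}$ is $(\beta,b)$-smooth, with $\varphi(0)=0$ and $|\nabla\varphi(0)|\le\beta$. The potential $\varphi_0$ is convex, and $Q=(T_0)_\#P$ for $T_0=\nabla\varphi_0$.

It follows that $|\nabla\varphi|\le\beta\langle x\rangle^{b+1}$ and $|\varphi|\le\beta\langle x\rangle^{b+2}$. The semi-dual functional is $S(\varphi)=P\varphi+Q\varphi^*$, where $\varphi^*$ is the convex conjugate. Define the duality gap
$$G_\varphi(x)=\varphi(x)+\varphi^*(T_0x)-\langle x,T_0x\rangle\ \ge0 .$$
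Then $G_{\varphi_0}=0$ and $PG_\varphi=S(\varphi)-S(\varphi_0)$. Wherever the conjugates are finite,
$$(\psi^*-\varphi^*)(T_0x)=(\varphi-\psi)(x)+G_\psi(x)-G_\varphi(x).\tag{2.1}$$

The next lemma is a pointwise, localized form of the semi-dual growth inequality of Hütter and Rigollet (2021) and Divol et al. (2025).

**Lemma 2.2 (Local gap).** Under Assumption 2.1, let
$$L_\varphi(x)=\sup_{|z-x|\le\langle x\rangle}\{\varphi(x)-\varphi(z)+\langle T_0x,z-x\rangle\}.$$
Then $|L_\varphi-L_\psi|(x)\le2\sup_{B_{2\langle x\rangle}}|\varphi-\psi|$. For a constant $C_0=C_0(\beta,b)$,
$$0\le L_\varphi\le G_\varphi\wedge C_0\langle x\rangle^{b+2},\qquad|\nabla\varphi-T_0|^2\le C_0\langle x\rangle^bL_\varphi .\tag{2.2}$$

## 3 Main Results

### 3.1 Overview of the Estimators

The factor $\langle x\rangle^b$ in (2.2) reflects that the semi-dual discounts errors in the tail. We compensate by giving more weight to large gaps. For $p\ge1$ and a function $\omega\ge0$, put
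$$\Psi(y,t)=\int_0^t\big(|u|\vee\omega(y)\big)^{p-1}du,$$
$$\mathbb T(\varphi,\psi)=\frac1n\sum_i\Psi\big(\nabla\varphi(X_i),(\varphi-\psi)(X_i)\big)-\frac1N\sum_j\Psi\big(Y_j,(\psi^*-\varphi^*)(Y_j)\big).$$
Our estimator is $\nabla\hat\varphi$, where
$$\hat\varphi\in\arg\min_{\varphi}\ \sup_\psi\ \mathbb T(\varphi,\psi).\tag{3.1}$$
Both potentials range over the members of $\mathcal F$ whose conjugates are finite at every $Y_j$. It suffices to minimize up to the error $\xi$ defined in Theorem 3.3.

We use the three choices in Table 1, where $m$ is the moment order and
$$\omega_\tau(y)=\min\Big\{\tau\langle y\rangle^{\frac{m+2}{2b+2}},\ \langle y\rangle^{\frac{b+2}{b+1}}\Big\}.$$

| Estimator | $p$ | $\omega$ | Extra hypothesis | $\vartheta$ |
|---|---|---|---|---|
| plug-in | $1$ | $0$ | none | $1-\frac b{m-b-2}$ |
| power | $\frac m{m-b}$ | $0$ | none | $1-\frac bm$ |
| weighted | $1+\frac{2b}{m+2}$ | $\omega_\tau$ | $\langle T_0x\rangle\ge\alpha\langle x\rangle^{b+1}$ | $1-\frac b{m+b+2}$ |

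*Table 1. The estimators and their exponents $\vartheta$. The growth hypothesis in the last row follows from $(\alpha,b)$-convexity of $\varphi_0$, after changing $\alpha$.*

For $p=1$, (3.1) minimizes $\mathbb P_n\varphi+\mathbb Q_N\varphi^*$, so it is the usual plug-in estimator. Taking a min–max over transformed pairwise comparisons is the principle of $\rho$-estimation (Baraud, Birgé and Sart, 2017). It applies here because the sign information in (2.1) survives any increasing transformation. Related order properties underlie the comparison principles of Jacobs, Kim and Tong (2020) and Léger and Sylvestre (2025). The weight $\omega_\tau$ plays the role of the cutoff in Caccioppoli's inequality.

### 3.2 General Function Class

**Assumption 3.1 (Moments).** $P\langle x\rangle^m\le M$ for some $m>2b+2$.

**Assumption 3.2 (Function class).** There are $\gamma\ge0$ and $D\ge1$ such that one of the following holds for all $0<h\le1$.

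**(i).** For a fixed $\eta\ge b+2$ and all $r\ge1$,
$$\log\mathcal N\big(hr^\eta,\mathcal F,L^\infty(B_r)\big)\le Dh^{-\gamma}.$$

**(ii).** The conjugates $\mathcal F^*=\{\varphi^*:\varphi\in\mathcal F\}$ are finite on a set of full $Q$-measure, and for $j\in\{n,N\}$,
$$\mathbb E\log\mathcal N\big(h,\mathcal F,L^2(\mathbb P_j)\big)+\mathbb E\log\mathcal N\big(h,\mathcal F^*,L^2(\mathbb Q_j)\big)\le Dh^{-\gamma}.$$
In this case we set $\eta=\max\{b+2,m/2\}$.

Condition (i) follows from an entropy bound in the weighted uniform norm of Divol et al. (2025). Its scale-invariant case is $\eta=b+2$. Throughout, we write
$$\tilde n=\frac{n\wedge N}D,\qquad g=\frac1{\gamma\vee2},\qquad m'=m+\gamma(\eta-b-2).$$

**Theorem 3.3.** Suppose Assumptions 2.1, 3.1 and 3.2 hold and $\tilde n\ge3$. Fix a row of Table 1, with its extra hypothesis. Put $s=(b+2)p$ and
$$\xi=\tilde n^{-\min\{g,\,(m-s)/m'\}}(\log\tilde n)^\iota,$$
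where $\iota$ counts how many of the two equalities $\gamma=2$ and $g=(m-s)/m'$ hold. Let $\bar\varphi\in\mathcal F$ and $A<\infty$ satisfy
$$P\big[G_{\bar\varphi}\,(\langle x\rangle^{b+2}+G_{\bar\varphi})^{p-1}\big]\le A .$$
For the weighted estimator take $\tau=(A+\xi)^{1/(p+1)}$. Then
$$\mathbb E\|\nabla\hat\varphi-T_0\|_{L^2(P)}^2\le C(A+\xi)^\vartheta .$$
In particular, if $\varphi_0\in\mathcal F$, we may take $A=0$ and obtain
$$\mathbb E\|\nabla\hat\varphi-T_0\|_{L^2(P)}^2\le C\,\tilde n^{-\rho}(\log\tilde n)^\iota,\qquad\rho=\min\Big\{\frac\vartheta{\gamma\vee2},\ \frac{m-2b-2}{m'}\Big\}.\tag{3.2}$$
The constant depends only on $\alpha,\beta,b,m,M,\gamma,\eta$.

**Corollary 3.4 (Sub-Weibull sources).** Suppose Assumptions 2.1 and 3.2 hold, $\tilde n\ge3$, and $P$ is sub-Weibull with parameters $(\theta,K)$. For $\bar\varphi\in\mathcal F$ put $\delta=S(\bar\varphi)-S(\varphi_0)+\tilde n^{-g}$, multiplying the last term by $(\log\tilde n)^2$ if $\gamma=2$. Then the plug-in estimator satisfies
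$$\mathbb E\|\nabla\hat\varphi-T_0\|^2_{L^2(P)}\lesssim\delta\,\log_+(1/\delta)^{b/\theta}.$$

**Remark 3.5 (Comments to Theorem 3.3).** Take $b=1$, $m=8$ and $\gamma=3$, under condition (ii) or the scale-invariant condition (i). Then (1.1) equals $1/12$. Our three estimators have exponents $4/15$, $7/24$ and $10/33$. For sub-Weibull sources, the power $b/\theta$ of the logarithm replaces the power $b+\frac52+\frac{b(b+1)}\theta$ in DLX.

If $\bar\varphi$ is $(\alpha,b)$-convex, as in DLX, one may choose $A$ so that
$$A^\vartheta\lesssim\big(S(\bar\varphi)-S(\varphi_0)\big)^{\frac{m-2b-2}{m-b-2}}.\tag{3.3}$$
Their approximation exponent has an additional $b^2$ in the denominator.

For the plug-in and power estimators with $\varphi_0\in\mathcal F$ and $n=N$, there is also a deviation bound. With probability at least $1-\delta$,
$$\|\nabla\hat\varphi-T_0\|^2_{L^2(P)}\lesssim\Big[\log^2(n/\delta)\,\big(\xi+n^{-1}(n/\delta)^{s/m}\big)\Big]^\vartheta.\tag{3.4}$$
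When $\gamma\ge2$, the proof uses only radii $h\gtrsim\tilde n^{-1/\gamma}$, so logarithmic factors in the entropy can be absorbed into $D$.

### 3.3 Minimax Lower Bounds

From now on $n=N$ and the samples are independent. A *model* is a finite set of pairs $(P,\varphi_0)$, with $\mathcal F$ the set of potentials that occur. We require every $P$ to be absolutely continuous and every pair to satisfy Assumptions 2.1, 3.1 and 3.2. The *risk* of a model is
$$\inf_{\hat T}\max_{(P,\varphi_0)}\mathbb E\|\hat T-\nabla\varphi_0\|^2_{L^2(P)}.$$

**Theorem 3.6.** Fix $b\ge0$, $m>2b+2$, $\gamma\ge0$, and either version of Assumption 3.2. Let $d_0=2$ if $\gamma\le2$, and $d_0=12\gamma+d_*$ otherwise, where $d_*$ is an absolute constant. There are constants $\alpha,\beta,M,D,c,C$ such that the following models exist for every large $n$.

**(i).** For $d\ge d_0$, a model with risk at least $c\,n^{-g(1-\frac bm)}$.

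**(ii).** For $d\ge d_0$, a model of $(\alpha,b)$-convex potentials with risk at least $c\,n^{-g(1-\frac b{m+b+2})}$.

**(iii).** A model of $(\alpha,b)$-convex potentials with risk at least $c\,n^{-(m-2b-2)/m'}$. Here $d$ is arbitrary if $m'=m$, and $d\ge C\log n$ otherwise.

**(iv).** For $d\ge d_0$ and fixed $\theta>0$, a model of $(\alpha,b)$-convex potentials with risk at least $c\,n^{-g}(\log n)^{b/\theta}$. Its sources are sub-Weibull with parameters $(\theta,K)$, where $K$ is independent of $n$. Here the constants may depend on $\theta$.

**Remark 3.7 (Comments to Theorem 3.6).** Parts (i) and (iii) show that the power estimator has the optimal exponent for convex potentials. Parts (ii) and (iii) show the same for the weighted estimator under $(\alpha,b)$-convexity. When $\iota=0$, the bounds agree up to a constant. If also $m'=m$, they do so in each fixed dimension $d\ge d_0$.

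Optimality refers to the worst case over classes satisfying the assumptions, and the class in Theorem 3.6 may depend on $n$. The construction for (iii), with $m'=m$, also shows that uniform consistency is impossible when $m\le2b+2$.

**Proposition 3.8.** Let $b>0$ and $m>2b+4$. For large $n$ there are a source on $\mathbb R$ satisfying Assumption 3.1 and a class of two $(\alpha,b)$-convex potentials, containing $\varphi_0$, with the following property. The plug-in estimator and the sieve estimator of DLX both have expected loss at least
$$c\,n^{-\frac12\left(1-\frac b{m-b-2}\right)}.$$
The constants $\alpha,\beta,M,c$ do not depend on $n$.

By (3.2) with $\gamma=0$, the power estimator is polynomially faster on this example.

### 3.4 The Entropy Condition

The loss involves gradients, and the values of the potentials on the support of $P$ need not control them.

**Proposition 3.9.** For every $d$ and $\gamma>0$, there are a compactly supported, absolutely continuous $P$ and a class $\mathcal F$ with $\frac12I\preceq\nabla^2\varphi\preceq2I$ such that:

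**(i).** The $L^2(\mathbb P_n)$ covering entropy and the $L^2(P)$ bracketing entropy of $\mathcal F$ are at most $h^{-\gamma}$ for all $h>0$.

**(ii).** The minimax risk over $\varphi_0\in\mathcal F$ is at least $c\,n^{-2/d}(\log n)^{-8}$ for all $n\ge2$.

Hence, when $d>2\gamma$, the rate $n^{-1/\gamma}$ in Theorem 3.5(i) of DLX cannot hold uniformly over $\varphi_0\in\mathcal F$ under their entropy condition alone.

## 4 Conclusion

We have determined the optimal dimension-free exponent for OT map estimation under polynomial growth, moment and entropy conditions, with and without strong convexity. A logarithmic gap remains when $\gamma=2$ or when the two terms of $\rho$ coincide. Below the dimensions required in Theorem 3.6, faster rates may be possible. The power and weighted estimators require knowledge of $m$, and the weighted one also requires $\tau$. We have not addressed adaptation or efficient computation.

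## References

- Assouad, P. (1983). Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France* 111.
- Balakrishnan, S. and Manole, T. (2025). Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326.
- Baraud, Y., Birgé, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. *Invent. Math.* 207.
- Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334.
- Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. *Comm. Pure Appl. Math.* 44.
- Ding, Y., Li, R. and Xue, L. (2024). Statistical convergence rates of optimal transport map estimation between general distributions. arXiv:2412.08064.
- Ding, Y., Li, R. and Xue, L. (2025). New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression. arXiv:2511.15841.
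- Divol, V., Niles-Weed, J. and Pooladian, A.-A. (2025). Optimal transport map estimation in general function spaces. *Ann. Statist.* 53.
- Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. *Probab. Theory Related Fields* 162.
- Hütter, J.-C. and Rigollet, P. (2021). Minimax estimation of smooth optimal transport maps. *Ann. Statist.* 49.
- Jacobs, M., Kim, I. and Tong, J. (2020). The $L^1$-contraction principle in optimal transport. arXiv:2006.09557.
- Léger, F. and Sylvestre, M. (2025). A synthetic approach to comparison principles for variational problems, with applications to optimal transport. arXiv:2506.18884.
- Li, S., Ding, Y., Xue, L. and Li, R. (2025). Stability and oracle inequalities for optimal transport maps between general distributions. *NeurIPS*.
- Nietert, S. and Goldfeld, Z. (2025). Estimation of stochastic optimal transport maps. arXiv:2512.09499.
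- Stein, E. M. (1970). *Singular Integrals and Differentiability Properties of Functions*. Princeton University Press.
- Whitney, H. (1935). A function not constant on a connected set of critical points. *Duke Math. J.* 1.
- Wyner, A. D. (1975). The common information of two dependent random variables. *IEEE Trans. Inform. Theory* 21.

## Appendix A: Proofs of the Upper Bounds

### A.1 Proof of Lemma 2.2

Taking $z=x$ gives $L_\varphi\ge0$, and dropping the constraint on $z$ gives $L_\varphi\le G_\varphi$. Every admissible $z$ has $\langle z\rangle\le2\langle x\rangle$. This gives the Lipschitz property and the envelope. It also bounds the Hessian on the admissible ball by $\Lambda=2^b\beta\langle x\rangle^b$.

Let $e=T_0x-\nabla\varphi(x)$. Since $|e|\le2\beta\langle x\rangle^{b+1}$, the point $z=x+e/(2\Lambda)$ is admissible. Taylor's formula gives $L_\varphi(x)\ge3|e|^2/(8\Lambda)$. ∎

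Under Assumption 3.2(ii) we redefine $L_\varphi=G_\varphi\wedge C_0\langle x\rangle^{b+2}$. Then (2.2) still holds, and $|L_\varphi-L_\psi|\le|\varphi-\psi|+|\varphi^*-\psi^*|\circ T_0$.

After enlarging the probability space, write $Y_j=T_0X_j'$, where the $X_j'$ are i.i.d. with law $P$ and empirical measure $\mathbb P_N'$. In each row of Table 1, direct calculation gives
$$\vartheta\,(m-s)=m-2b-2.$$
Hence $s<m$, and (3.2) follows from the general bound in Theorem 3.3.

### A.2 A Maximal Inequality

We use dyadic annuli, as in Fournier and Guillin (2015). See Ding, Li and Xue (2025) for related weighted inequalities.

**Lemma A.1.** Suppose the functions $H_\varphi$, $\varphi\in\mathcal F$, satisfy
$$|H_\varphi|\le C\langle x\rangle^s,\qquad|H_\varphi-H_\psi|\le C\langle x\rangle^{s-b-2}\big(|\varphi-\psi|+|L_\varphi-L_\psi|\big).$$
Then $\mathbb E\sup_\varphi|(\mathbb P_n-P)(H_\varphi-H_{\bar\varphi})|\lesssim\xi$, and likewise for $\mathbb P'_N$.

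*Proof.* For $k\ge0$ let $E_k=\{2^k\le\langle x\rangle<2^{k+1}\}$ and $\mathcal H_k=\{(H_\varphi-H_{\bar\varphi})1_{E_k}:\varphi\in\mathcal F\}$. Let $Z_k=\sup_{H\in\mathcal H_k}|(\mathbb P_n-P)H|$. Put $\pi_k=\mathbb P_n(E_k)\vee2^{-km}$, so that $\mathbb E\pi_k\lesssim2^{-km}$.

For large $C$, the $L^2(\mathbb P_n)$ radius of $\mathcal H_k$ is at most $\varrho_k=C2^{ks}\pi_k^{1/2}$. Moreover, for $h\le1$,
$$\mathbb E\log\mathcal N\big(h\varrho_k,\mathcal H_k,L^2(\mathbb P_n)\big)\lesssim D\,2^{k(m'-m)}h^{-\gamma}.$$
Under (i), this follows by covering $\mathcal F$ in $L^\infty(B_r)$ at radius $hr^{b+2}$, with $r=2^{k+2}$. Under (ii), cover $\mathcal F$ in $L^2(\mathbb P_n)$ and $\mathcal F^*$ in $L^2((T_0)_\#\mathbb P_n)$, both at radius $h2^{k(b+2-\eta)}\le h2^{k(b+2)}\pi_k^{1/2}$.

Now symmetrize and apply Dudley's chaining bound, stopped at radius $\delta\varrho_k$. The remainder is supported on $E_k$, so it contributes at most $C\delta\varrho_k\pi_k^{1/2}$. Taking expectations with Cauchy–Schwarz gives
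$$\mathbb EZ_k\lesssim2^{k(s-m)}\Big(\delta+n_k^{-1/2}\int_\delta^1h^{-\gamma/2}dh\Big),\qquad n_k=\tilde n\,2^{-km'},\quad0\le\delta\le1.$$
If $n_k<1$, take $\delta=1$. Otherwise take $\delta=n_k^{-g}$. The bracket is then at most $C\min\{1,n_k^{-g}\}$, times $\log\tilde n$ if $\gamma=2$.

The resulting terms are geometric on each side of $2^{km'}=\tilde n$. Their sum is dominated by $k=0$ or by this crossing point, unless $g=(m-s)/m'$. In that case there are $O(\log\tilde n)$ equal terms. Thus $\sum_k\mathbb EZ_k\lesssim\xi$. ∎

### A.3 Proof of Theorem 3.3

Write
$$\Psi_0(t)=\Psi(T_0x,t),\qquad f_\varphi=\varphi-\bar\varphi,\qquad e_\varphi=|\nabla\varphi-T_0|,\qquad a=G_{\bar\varphi}(\langle x\rangle^{b+2}+G_{\bar\varphi})^{p-1}.$$
For the weighted estimator, put $W=\omega_\tau(T_0x)^{p-1}$ and $V=\tau^{p+1}\langle x\rangle^m$. For the other two, put $W=V=0$.

**Step 1: pointwise bounds.** The function $\Psi_0$ is odd and increasing, and $\omega(T_0x)\lesssim\langle x\rangle^{b+2}$. Therefore $WL_{\bar\varphi}\lesssim a$, and
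$$|\Psi_0(t+G_{\bar\varphi})-\Psi_0(t)|\lesssim a\qquad\text{whenever }|t|\lesssim\langle x\rangle^{b+2}.\tag{A.1}$$

For the weighted estimator we have
$$\tau^{p-1}e_\varphi^2\lesssim WL_\varphi+V.\tag{A.2}$$
To see this, suppose first that $\tau^2\langle x\rangle^m\le\langle x\rangle^{2b+2}$. The growth hypothesis and $(p-1)(m+2)/2=b$ give $W\gtrsim\tau^{p-1}\langle x\rangle^b$, so (2.2) applies. Otherwise $e_\varphi^2\lesssim\langle x\rangle^{2b+2}<\tau^2\langle x\rangle^m$.

Next we claim that, for all three estimators and all $t$,
$$|\Psi(\nabla\varphi(x),t)-\Psi_0(t)|\le\tfrac12WL_\varphi+CV.\tag{A.3}$$
This is trivial when $\omega=0$. For $\omega=\omega_\tau$, the definition of $\Psi$ gives
$$|\Psi(y,t)-\Psi(y',t)|\le|\omega(y)^p-\omega(y')^p|.$$
As a function of $r=\langle y\rangle$, the derivative of $\omega^p$ is at most $C\omega^p/r\le C\tau^pr^{m/(2b+2)}$. Both gradients have size $O(\langle x\rangle^{b+1})$. So for any $\lambda>0$, the left side of (A.3) is at most
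$$C\tau^p\langle x\rangle^{m/2}e_\varphi\le\lambda\tau^{p-1}e_\varphi^2+C'\lambda^{-1}V.$$
Choosing $\lambda$ small and using (A.2) proves the claim.

**Step 2: comparison.** Let
$$H^1_\varphi=\Psi_0(f_\varphi),\qquad H^2_\varphi=\Psi_0(f_\varphi-L_\varphi),\qquad H^3_\varphi=\tfrac12WL_\varphi,\qquad\Delta_\varphi=H^1_\varphi-H^2_\varphi-H^3_\varphi,$$
$$Z=C(\mathbb P_n+\mathbb P_N')(a+V)+\sum_{l=1}^3\Big(\sup_\varphi|(\mathbb P_n-P)H^l_\varphi|+\sup_\varphi|(\mathbb P'_N-P)H^l_\varphi|\Big).$$
Each family $H^l$ satisfies the hypotheses of Lemma A.1, and $|H^l_{\bar\varphi}|\lesssim a$. Also $PV\le M(A+\xi)$. Hence $\mathbb EZ\lesssim A+\xi$.

Since $A<\infty$, the potential $\bar\varphi$ is almost surely a candidate in (3.1). By (2.1) and (2.2), for candidates $\varphi,\psi$ and at each $X_j'$,
$$(\bar\varphi^*-\varphi^*)\circ T_0\le f_\varphi-L_\varphi+G_{\bar\varphi},\qquad(\psi^*-\bar\varphi^*)\circ T_0\ge-f_\psi-G_{\bar\varphi}.$$
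Monotonicity of $\Psi_0$, together with (A.1) and (A.3), now gives
$$\mathbb T(\varphi,\bar\varphi)\ge\mathbb P_n\big(H^1_\varphi-H^3_\varphi-CV\big)-\mathbb P_N'\big(H^2_\varphi+Ca\big)\ge P\Delta_\varphi-Z,$$
$$\mathbb T(\bar\varphi,\psi)\le\mathbb P_n\big(-H^1_\psi+Ca+CV\big)+\mathbb P_N'\big(H^1_\psi+Ca\big)\le Z.$$
By (3.1), $\mathbb T(\hat\varphi,\bar\varphi)\le\sup_\psi\mathbb T(\bar\varphi,\psi)+\xi$. Therefore
$$P\Delta_{\hat\varphi}\le2Z+\xi,\qquad\mathbb E\,P\Delta_{\hat\varphi}\lesssim A+\xi.\tag{A.4}$$

**Step 3: from gaps to maps.** If $\omega=0$, the integral of $|u|^{p-1}$ over an interval of length $L$ is smallest when the interval is centered at $0$. So $\Delta_\varphi\ge cL_\varphi^p$.

For the power estimator, $1/p=\vartheta=1-b/m$. Hölder's inequality and (2.2) give
$$Pe_\varphi^2\lesssim P[\langle x\rangle^bL_\varphi]\le M^{b/m}(PL_\varphi^p)^{\vartheta}.$$
For the plug-in estimator, $L_\varphi\lesssim\langle x\rangle^{b+2}$ gives $\langle x\rangle^bL_\varphi\lesssim L_\varphi^\vartheta\langle x\rangle^{m(1-\vartheta)}$. Hence $Pe_\varphi^2\lesssim(PL_\varphi)^\vartheta$. In both cases (A.4) and Jensen's inequality finish the proof.

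For the weighted estimator, $\Psi_0'\ge W$, so $\Delta_\varphi\ge\frac12WL_\varphi$. By (A.2) and (A.4),
$$\mathbb E\,Pe_{\hat\varphi}^2\lesssim\tau^{1-p}(A+\xi)=(A+\xi)^{2/(p+1)},$$
and $2/(p+1)=\vartheta$. ∎

### A.4 Proofs of Corollary 3.4, (3.3) and (3.4)

For the corollary, choose $m$ so large that $(m-b-2)/m'\ge g$, with strict inequality if $\gamma\ne2$. Then (A.4) gives $\mathbb EPL_{\hat\varphi}\lesssim\delta$. Splitting at $\langle x\rangle=R$ bounds the risk by $CR^b\delta+Ce^{-cR^\theta}$. Take $R=C\log_+(1/\delta)^{1/\theta}$.

For (3.3), $(\alpha,b)$-convexity gives $\bar\varphi^*(y)\lesssim\langle y\rangle^{(b+2)/(b+1)}$, so $G_{\bar\varphi}\lesssim\langle x\rangle^{b+2}$. With $\lambda=\frac{m-s}{m-b-2}$ we obtain $a\lesssim G_{\bar\varphi}^\lambda\langle x\rangle^{m(1-\lambda)}$. Hölder's inequality gives $Pa\lesssim(PG_{\bar\varphi})^\lambda$, which is (3.3).

For (3.4), take $\bar\varphi=\varphi_0$, so that $a=V=0$. By (A.4) and Step 3, the loss is at most $C(Z+\xi)^\vartheta$. With probability $1-\delta/2$, every $X_i$ and $X_j'$ has $\langle x\rangle<r=(Cn/\delta)^{1/m}$. The annuli beyond $r$ then contribute $O(r^{s-m})$ to $Z$. On each remaining annulus, the inequality of Bousquet (2002) gives
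$$Z_k\le2\mathbb EZ_k+C2^{ks}\big(\sqrt{2^{-km}t/n}+t/n\big)$$
with probability $1-e^{-t}$. Take $t=C\log(n/\delta)$ and sum over $k$. ∎

## Appendix B: Proofs of the Lower Bounds

Put $\epsilon=n^{-g}$. In parts (i), (ii) and (iv) of Theorem 3.6, the two hypotheses differ by moving mass of order $\epsilon$ one step along a chain of points, which we call *sites*. The chain reaches distance $R$, where the move changes the map by $\epsilon R^b$ in squared norm. The main task is to hide the move at the two ends of the chain, which lie near the origin.

### B.1 Tools

Below, $\kappa>0$ is a small constant. The function $\chi$ is a smooth radial cutoff, equal to $1$ on $B_{1/2}$ and supported in the interior of $B_1$. We subtract constants from potentials so that they vanish at $0$. This at most doubles uniform distances.

Fix a smooth convex function $q$ with $q=0$ on $[0,10]$ and $q''(r)=r^b$ for $r\ge11$. Set
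$$\varphi_\star(x)=\tfrac12|x|^2+q(|x|),\qquad T_\star=\nabla\varphi_\star.$$
The Hessian of $\varphi_\star$ is comparable to $\langle x\rangle^bI$, and its third derivative is $O(\langle x\rangle^b)$.

We use two standard reductions.

**(R1) Two groups.** Split a model into groups $\nu=0,1$. Suppose a measure $\mu$ satisfies $\mu\le P$ for every source, and all maps in group $\nu$ equal $T^\nu$ $\mu$-almost everywhere. Suppose also that some mixtures of the data laws of the two groups have total variation distance at most $1-c$. Then Le Cam's argument bounds the risk below by $\frac c4\|T^0-T^1\|^2_{L^2(\mu)}$. If $P$ is common and the two targets have squared Hellinger distance $O(1/n)$, the total variation condition holds.

**(R2) Unvisited sets.** Fix $P$. Suppose that $P$-almost everywhere $\nabla\varphi_\sigma=T+\sum_j\sigma_jv_j1_{E_j}$, for signs $\sigma_j$, vectors $v_j$ and disjoint sets $E_j$. Then the minimax risk is at least
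$$\tfrac12\sum_{j:\,nP(E_j)\le1/2}P(E_j)|v_j|^2.$$
Indeed, take independent uniform signs and reveal the points $X_i'$. For each $j$ in the sum, with probability at least $1/2$ none falls in $E_j$. On this event $\sigma_j$ is independent of the data.

We also use two classical theorems.

**Whitney extension** (Stein, 1970, Chapter VI, Theorem 4). Let $f$ be a function and $v$ a vector field on a closed subset of $\mathbb R^l$. Suppose $|f|,|v|\le\kappa$ and
$$|v(x)-v(x')|\le\kappa|x-x'|,\qquad|f(x')-f(x)-\langle v(x),x'-x\rangle|\le\kappa|x-x'|^2.\tag{B.1}$$
Then $(f,v)$ is the restriction of $(F,\nabla F)$ for some $F$ with $\|F\|_{C^{1,1}(\mathbb R^l)}\le C_l\kappa$.

We need these data only at finitely many sites. So we may take $F$ smooth and affine near each site: replace it by its tangent plane there using a cutoff, then mollify at a smaller scale.

**Assouad embedding** (Assouad, 1983). For an absolute constant $d_1$, there is a map $\mathsf z:\mathbb R/\mathbb Z\to B_1\subset\mathbb R^{d_1}$ with $\mathsf z(0)=0$ and $|\mathsf z(t)-\mathsf z(t')|\asymp{\rm dist}(t,t')^{1/2}$.

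Given points $w_0,w_1$ in a unit ball with $|w_0-w_1|\ge1$, define the *snowflake*
$$\zeta(t)=\big((1-t)w_0+tw_1,\ \mathsf z(t)\big),\qquad0\le t\le1.$$
It satisfies $|\zeta(t)-\zeta(t')|\asymp|t-t'|^{1/2}$. Hence data with $v=0$ and $f$ affine in $t$, with coefficients $O(\kappa)$, satisfy (B.1) with constant $C\kappa$. A potential can thus change along the snowflake while its gradient vanishes there, as in Whitney (1935).

### B.2 Proof of Theorem 3.6(iii)

Let $r=n^{1/m'}$, $\mu=r^{-m}/2$ and $J=\lceil r^{m'-m}\rceil$. Choose $J$ points $x_j$ of norm $r$ at mutual distance at least $r$. This is possible if $J=1$ or $d\ge C\log n$. Put
$$\varphi_\sigma(x)=\varphi_\star(x)+\kappa r^{b+1}\sum_j\sigma_j\,\chi\big(2(x-x_j)/r\big)\langle e_1,x-x_j\rangle,\qquad\sigma\in\{\pm1\}^J.$$
For small $\kappa$ these potentials are $(\alpha,b)$-convex and $(\beta,b)$-smooth. Let $P$ spread mass $\mu/J$ uniformly on a small ball around each $x_j$, and the rest uniformly on $B_1$. Its $m$-th moment is bounded. Since $n\mu/J\le1/2$, (R2) gives risk at least $cr^{2b+2-m}$, as required.

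It remains to check the entropy, which is trivial if $J=1$. The class has $2^J$ members. They agree on $B_{r/2}$ and differ by at most $Cr^{b+2}$ everywhere. So in condition (i) the entropy vanishes unless $h\le Cr^{b+2-\eta}$, and then $J\lesssim h^{-\gamma}$.

In condition (ii), $J>1$ means that $\eta=m/2$. The conjugates agree on $B_1$ and also differ by at most $Cr^{b+2}$. Both empirical diameters are therefore at most $Cr^{b+2}(\mathsf B/n)^{1/2}$, where $\mathsf B$ is binomial with mean $n\mu\ge1/2$. Since $\mathbb E\mathsf B^{\gamma/2}\lesssim(n\mu)^{\gamma/2}$, Markov's inequality bounds the expected entropies by $CJ(r^{b+2-m/2}/h)^\gamma\lesssim h^{-\gamma}$. ∎

### B.3 Hiding a Shift when $\gamma>2$

In B.3–B.5 we first use discrete sources. They are made absolutely continuous in B.6.

Fix an integer $k\ge2$. Let $I\subset\mathbb Z_J$ be a set of consecutive indices whose size is a multiple of $k$, colored periodically by $\mathbb Z_k$. Let $U$ be a finite set of *layers*, with $|U|\ge32n^2$.

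For $\sigma:U\to\mathbb Z_k$, call $(i,u)$ *active* if $i\notin I$ or if $i$ has color $\sigma(u)$. Define a probability measure $\pi_\sigma$ on $\mathbb Z_J\times U$ through its density with respect to the uniform law. The density is $1$ if $i\notin I$, is $k$ at active pairs with $i\in I$, and is $0$ elsewhere.

**Lemma B.1.** Suppose that points $x_{i,u},y_{i,u}$ and convex potentials $\varphi^0,\varphi^1_\sigma$ satisfy
$$\nabla\varphi^0(x_{i,u})=y_{i,u},\qquad\nabla\varphi^1_\sigma(x_{i,u})=y_{i+1,u}\qquad\text{at active pairs}.$$
Suppose also that $\|\varphi^1_\sigma-\varphi^1_{\sigma'}\|_\infty\lesssim\epsilon$ and $\|\varphi^1_\sigma-\varphi^0\|_\infty\lesssim1$. Let $P_\sigma$ be the law of $x_{i,u}$ under $\pi_\sigma$. Then some subfamily of the pairs $(P_\sigma,\varphi^0)$ and $(P_\sigma,\varphi_\sigma^1)$ satisfies both entropy conditions and has risk at least
$$\frac c{J|U|}\sum_{i\notin I}\sum_{u\in U}|y_{i+1,u}-y_{i,u}|^2.$$

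*Proof.* Reveal the index and layer of all $2n$ observations. For a target observation $y_{j,u}$, these are $(j,u)$. Under either hypothesis, their joint density with respect to the uniform law is at most $k^{2n}$.

Average this density over uniform $\sigma$. The average equals $1$ whenever the $2n$ layers are distinct. So each mixture is within $2n^2/|U|\le1/16$ of the uniform law in total variation.

We now thin the second mixture by the soft-covering argument of Wyner (1975). Draw $64k^{4n}$ labels $\sigma$ independently. By the variance bound, the average of their densities is within $1/8$ of the full mixture in expected $L^1$ distance. Fix a draw that achieves this, and keep only those $\varphi^1_\sigma$. Then (R1), applied to the common part $i\notin I$ of the sources, gives the risk bound.

The class has log-cardinality $O(n)=O(\epsilon^{-\gamma})$ and is covered by two uniform balls of radius $C\epsilon$. Its uniform entropy is therefore at most $Ch^{-\gamma}$ for $h\le1$. Conjugation does not increase uniform distances, so both entropy conditions hold. ∎

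**The corrections.** In our applications, the layers occupy $d_2=\lfloor12\gamma\rfloor+1$ additional coordinates. Put $\varrho=c_1\sqrt{k\epsilon}$, where $c_1$ is small and independent of $k$. Let $U$ be a maximal $3\varrho$-separated subset of the ball of radius $\epsilon^{1/3}$ in these coordinates. Then $|U|\gtrsim n^{d_2/(6\gamma)}\gg n^2$.

Take sites $x_i$ whose layer coordinates vanish, and vectors $r_i$ with $|r_i|\le C\sqrt\epsilon$, where $C$ is independent of $k$. Define
$$\mathcal B_\sigma(x)=\sum_{(i,u)\text{ active}}\chi\Big(\frac{x-x_i-u}\varrho\Big)\langle r_i,x-x_i-u\rangle.$$
Suppose that, within each layer, every active site with $r_i\ne0$ is at distance at least $3\varrho$ from all other active sites. Then the supports are disjoint, and
$$\nabla\mathcal B_\sigma(x_i+u)=r_i\ \text{ at active pairs},\qquad\|\nabla^2\mathcal B_\sigma\|_{\rm op}\le Ck^{-1/2},\qquad|\mathcal B_\sigma|\le C\sqrt k\,\epsilon.\tag{B.2}$$
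We fix $k$ so large that the Hessian bound is at most $\kappa$.

### B.4 Proof of Theorem 3.6(i)

Write $x=(x',t)\in\mathbb R^{d-1}\times\mathbb R$, and let $R=\epsilon^{-1/m}$. Let $\Sigma$ be a smooth convex function that equals the positive part outside $[-\kappa/2,\kappa/2]$. For a function $\phi$ of $x'$, put
$$\mathcal L\phi(x)=\phi(x')+\Sigma\big(\ell(t)-\phi(x')\big),\qquad\ell(t)=R^{b/2}(t-R)+\tfrac12.$$
The map $\mathcal L$ does not increase uniform distances, and
$$\nabla^2\mathcal L\phi=(1-\Sigma')\nabla^2\phi+\Sigma''\,(\nabla\ell-\nabla\phi)^{\otimes2}.$$

Suppose $\phi\ge-1$ is convex, with bounded gradient and Hessian. The last term is then $O(R^b)$ and vanishes unless $t\ge R-2$. So $\mathcal L\phi$ is convex and $(\beta,b)$-smooth. Its gradient is $(\nabla\phi,0)$ where $\ell-\phi<-\kappa/2$. It is $y_*=(0,R^{b/2})$ where $\ell-\phi>\kappa/2$.

Fix a smooth radial convex function $\phi_\circ$, with bounded gradient and Hessian, that equals $|x'|^2/2$ on $B_{10}$.

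**The case $\gamma\le2$.** Choose $F$ supported in $B_9$, equal to $\pm\kappa$ near $\pm e_1$, with $\|F\|_{C^2}\lesssim\kappa$. Put $\varphi^0=\mathcal L(\phi_\circ-F)$ and $\varphi^1=\mathcal L(\phi_\circ+F)$. Let $P$ give mass $\frac12-\epsilon$ to each of $(\pm e_1,0)$ and mass $\epsilon$ to each of $(\pm e_1,R)$. Its $m$-th moment is bounded.

Both maps fix $(\pm e_1,0)$. The first sends $(e_1,R)$ to $y_*$ and $(-e_1,R)$ to $(-e_1,0)$. The second sends $(e_1,R)$ to $(e_1,0)$ and $(-e_1,R)$ to $y_*$.

The targets thus differ only by $\epsilon$ on two atoms of mass near $1/2$. Their squared Hellinger distance is $O(\epsilon^2)=O(1/n)$. By (R1), the risk is at least $c\epsilon R^b=c\epsilon^{1-b/m}$.

**The case $\gamma>2$.** Take a snowflake from $\zeta(0)=e_1$ to $\zeta(1)=-e_1$. Extend the data $f(\zeta(t))=\kappa(1-2t)$, $v=0$ to a function $F$ of the snowflake's coordinates. Multiply $F$ by a cutoff in $x'$ that equals $1$ on $B_5$ and is supported in $B_9$.

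Choose $J_0\asymp1/\epsilon$ with $k\mid J_0+1$, and write $\zeta_i=\zeta(i/J_0)$. Index $\mathbb Z_J$, where $J=J_0+2$, by $-1,0,\dots,J_0$. Let $I=\{-1,\dots,J_0-1\}$ and define the points as follows.

| Index | $x_{i,u}$ | $y_{i,u}$ |
|---|---|---|
| $i=-1$ | $(e_1+u,R)$ | $y_*$ |
| $0\le i<J_0$ | $(\zeta_i+u,0)$ | $(\zeta_i+u,0)$ |
| $i=J_0$ | $(-e_1+u,R)$ | $(-e_1+u,0)$ |

Form $\mathcal B_\sigma(x')$ from the sites $\zeta_i$ and the vectors $r_i=\zeta_{i+1}-\zeta_i$, for $0\le i<J_0$. Sites of one color are at least $c\sqrt{k\epsilon}$ apart, so (B.2) holds. Put
$$\varphi^0=\mathcal L(\phi_\circ-F),\qquad\varphi^1_\sigma=\mathcal L(\phi_\circ+F+\mathcal B_\sigma).$$

For $0\le i<J_0$, the gradient identities of Lemma B.1 follow from (B.2). At $(\pm e_1+u,R)$, the quantity $\ell-\phi$ equals $\pm\kappa+o(1)$ for $\varphi^0$ and $\mp\kappa+o(1)$ for $\varphi^1_\sigma$. If $(-1,u)$ is active, the first active snowflake site in that layer is $\zeta_{k-1}$, so $\mathcal B_\sigma$ vanishes near $e_1+u$. These facts give the identities for $i=-1$ and $i=J_0$.

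The two distant indices carry total mass at most $(k+1)/J$, so the $m$-th moments are bounded. Lemma B.1, with the single index $J_0\notin I$, gives risk at least $cR^b/J\asymp\epsilon^{1-b/m}$. ∎

### B.5 Proof of Theorem 3.6(ii) and (iv)

Let $R\to\infty$ with $R^{b+1}\epsilon^{1/3}\to0$. We construct $(\alpha,b)$-convex potentials with risk at least $c\epsilon R^b$. The sources are supported in $B_{3R}$ and give mass $O(\epsilon R^{b+2})$ to the complement of $B_{10}$.

Part (ii) then follows with $R=\epsilon^{-1/(m+b+2)}$, which is admissible because $m>2b+2$. Part (iv) follows with $R=(c'\log n)^{1/\theta}$, since $P\exp(|x|^\theta)$ is bounded for small $c'$.

**The arc.** In the first two coordinates, consider a circle through the origin with a short piece removed:
$$\Gamma(a)=R\big(\sin(a/R),\,1-\cos(a/R)\big),\qquad1\le a\le2\pi R-1.$$
Put $\bar a=a\wedge(2\pi R-a)$ and $\delta=\kappa R^{-b-1}$, so that $\delta\gg\epsilon^{1/3}$. Define the step length and the data at $\Gamma(a)$ by
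$$h(a)=\epsilon\,1_{\{\gamma\le2\}}+\delta\min\{(\bar a-2)_+,1\},$$
$$v(a)=T_\star\Gamma(a+h(a))-T_\star\Gamma(a),\qquad f(a)=\int_1^a\langle v,\Gamma'\rangle .$$
Then $|v|+|v'|\lesssim R^b\delta=\kappa/R$, and so $|f|\lesssim\kappa$.

Two points of the arc at distance less than $1$ are joined by a subarc of at most twice that length. Integrating along it gives (B.1) with constant $C\kappa$. For more distant pairs, (B.1) follows from the bounds on $f$ and $v$. Strong convexity also gives
$$|v(a)|\gtrsim1/R\qquad\text{when }\bar a\ge R.\tag{B.3}$$

In both cases below, the sites $x_i$ with $|x_i|\ge9$ are at least $\delta/2$ apart. Near each of them, use the cutoff $\chi(5(x-x_i)/\delta)$ to replace $\varphi_\star$ by its second-order Taylor polynomial. Call the result $\varphi^0$. Its Hessian differs from that of $\varphi_\star$ by $O(\delta\langle x\rangle^b)$. Moreover, $\varphi^0$ is quadratic within distance $\delta/10$ of every site, and $\nabla\varphi^0(x_i)=T_\star x_i$.

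**The case $\gamma\le2$.** Put $a_0=1$, $a_{i+1}=a_i+h(a_i)$ and $x_i=\Gamma(a_i)$, stopping at the end of the arc. Extend $(f,v)$ to $F$ and set $\varphi^1=\varphi^0+F$. Then $\nabla\varphi^1(x_i)=T_\star x_{i+1}$.

Give $x_i$ mass proportional to $w_i^2$, where $w_i=\min\{(\bar a_i-\frac54)_+,\frac12\}$. These weights vanish near both ends, and the steps equal $\epsilon$ wherever the weights vary. Hence
$$\sum_iw_i^2\asymp1/\epsilon,\qquad\sum_i(w_{i+1}-w_i)^2\lesssim\epsilon .$$
The two targets therefore have squared Hellinger distance $O(\epsilon^2)=O(1/n)$.

The number of sites outside $B_{10}$, and the number with $\bar a_i\ge R$, are both of order $R^{b+2}$. Each has mass of order $\epsilon$. By (R1) and (B.3), the risk is at least $c\epsilon R^b$.

**The case $\gamma>2$.** Close the arc with a snowflake from $\zeta(0)=\Gamma(2\pi R-1)$ to $\zeta(1)=\Gamma(1)$. At $\zeta(t)$, prescribe the value $(1-t)f(2\pi R-1)$ and the gradient $0$. These data agree with those on the arc at both endpoints.

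Let $w$ be a point of the arc, and let $e$ be the endpoint of the snowflake nearer to $\zeta(t)$ in parameter. Then $|\zeta(t)-w|\ge|\mathsf z(t)|\gtrsim|\zeta(t)-e|$. By the triangle inequality,
$$|\zeta(t)-e|+|e-w|\lesssim|\zeta(t)-w|.\tag{B.4}$$
Passing through $e$ proves (B.1), with constant $C\kappa$, for mixed pairs. We extend the data to a function $F$ that does not depend on the layer coordinates.

On the arc, take the sites given by $a_0=1$ and $a_{i+1}=a_i+\max\{h(a_i),\sqrt\epsilon\}$. Lengthen the last step to at most $2\sqrt\epsilon$, so that it ends at $2\pi R-1$. Continue along the snowflake in $\lceil1/\epsilon\rceil$ equal parameter steps. This gives a cycle $(x_i)_{i\in\mathbb Z_J}$ with $J\asymp1/\epsilon$. Writing ${\rm dist}$ for the cyclic distance,
$$|x_i-x_j|\ge c\min\big\{1,\sqrt{\epsilon\,{\rm dist}(i,j)}\big\}.\tag{B.5}$$
This holds on the arc because all steps are at least $\sqrt\epsilon$, and on the snowflake by its definition. For mixed pairs it follows from (B.4).

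Put $r_i=T_\star x_{i+1}-T_\star x_i-\nabla F(x_i)$. This vanishes at arc sites with $h(a_i)\ge\sqrt\epsilon$, in particular when $\bar a_i\ge3$. At the remaining sites $T_\star$ is the identity, and $|r_i|\le C\sqrt\epsilon$.

Let $I$ consist of the snowflake sites and the arc sites with $\bar a_i\le4$, together with fewer than $k$ adjacent sites so that $k$ divides $|I|$. By (B.5), the separation required for (B.2) holds. Set
$$\varphi^1_\sigma=\varphi^0+F+\mathcal B_\sigma.$$
For small $\kappa$, all these potentials are $(\alpha,b)$-convex and $(\beta,b)$-smooth.

Since $\varphi_\star$ is radial, $\nabla^2\varphi_\star(x_i)$ acts on the layer coordinates as a scalar $\lambda_i\ge1$, with $\lambda_i=1$ inside $B_{10}$. Put
$$x_{i,u}=x_i+u/\lambda_i,\qquad y_{i,u}=T_\star x_i+u.$$
As $|u|\le\epsilon^{1/3}<\delta/10$, we have $\nabla\varphi^0(x_{i,u})=y_{i,u}$. At active pairs,
$$\nabla\varphi^1_\sigma(x_{i,u})=y_{i,u}+\nabla F(x_i)+r_i=y_{i+1,u}.$$
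There are $O(R^{b+2})$ sites outside $B_{10}$, each of mass $1/J$. Lemma B.1 and (B.3) give risk at least $cJ^{-1}R^{b+2}R^{-2}\asymp\epsilon R^b$. ∎

### B.6 Absolute Continuity

Let $Z$ be uniform on a sufficiently small ball. In B.5, both potentials are quadratic near each atom, with the same invertible Hessian $H$. Replace the atom $x$ by the law of $x+H^{-1}Z$. Its image $y$ becomes $y+Z$ under either hypothesis.

In B.4, replace $x$ by $x+Z$. The image $y_*$ is unchanged. Every other image $y$ becomes $y+(Z',0)$, where $Z'$ denotes the first $d-1$ coordinates of $Z$.

In all cases, the new data arise from the old by the same randomization under both hypotheses. The separation of the maps changes by an arbitrarily small amount. So the lower bounds persist, which completes the proof of Theorem 3.6. ∎

### B.7 Proof of Proposition 3.8

On $\mathbb R$, take $\varphi_0=\varphi_\star$ and $\varphi_1=\varphi_\star+F+q(|x|)$. Here $F$ is odd, supported in $B_9$, equal to $\pm\kappa$ near $\pm1$, and has $C^2$ norm $O(\kappa)$. Let $P$ give mass $R^{-m}$ to the point $R$ and split the rest equally between $\pm1$. Choose $R$ by $R^{b+2-m}=c_0n^{-1/2}$.

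We have $G_{\varphi_1}(\pm1)=0$ and $G_{\varphi_1}(R)\lesssim R^{b+2}$. By (2.1), the empirical criterion of $\varphi_1$ minus that of $\varphi_0$ equals $(\mathbb P_n-\mathbb P_n')F$ plus a remainder. The remainder has absolute mean $O(c_0n^{-1/2})$. For small $c_0$, the central limit theorem shows that $\varphi_1$ is selected with probability bounded below. Its loss is of order $R^{2b+2-m}$, which is the stated rate.

The sieve estimator restricts the supremum in the conjugate to the ball of radius $\max_i|X_i|$. Since $m>2b+4$, this radius equals $R$ with probability tending to one. The restriction then leaves the criterion of $\varphi_0$ unchanged and can only lower that of $\varphi_1$. ∎

### B.8 Proof of Proposition 3.9

Choose disjoint cubes in $[1,2]^d$ with side lengths of order $l^{-2}$, for $l\ge1$. In the $l$-th cube place $2^{ld}$ disjoint balls, with centers $x_{l,j}$ and radius $\varrho_l\asymp2^{-l}l^{-2}$. For signs $\sigma_{l,j}$, put
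$$\varphi_\sigma(x)=\tfrac12|x|^2+\kappa\sum_{l,j}\sigma_{l,j}\frac{\varrho_l}l\,\chi\Big(\frac{x-x_{l,j}}{\varrho_l}\Big)\langle e_1,x-x_{l,j}\rangle.$$
The series converges in $C^2$, and the Hessian bounds hold for small $\kappa$.

Let $P$ give the $l$-th cube mass proportional to $l^{-2}$, spread uniformly over the balls of radius $\varepsilon_l\le\varrho_l/2$ around its centers. Choose $\varepsilon_l$ decreasing so fast that $\sum_{l'\le l}2^{l'd}\le(2\varepsilon_l)^{-\gamma}$.

On the support of $P$, the signs of level $l$ change the potential by at most $2\varepsilon_l$. Fixing the signs at all levels with $2\varepsilon_l>h$ therefore gives brackets of uniform width at most $h$ on that support. Their log-cardinality is at most $h^{-\gamma}$, which proves (i).

For (ii), apply (R2) at the first level $l$ with $2^{ld}\ge2n$. The risk is at least $c\,l^{-4}\varrho_l^2\asymp n^{-2/d}(\log n)^{-8}$. ∎
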